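# The Eisenstein map of a Bianchi space: integrality, Hecke operators at the level, and the cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouturier, Sharifi, Shih and Wang constructed, after inverting 30, a map from the first homology of a Bianchi space to $K_2$ of a ray class field, and proved that it is Eisenstein away from the level. They expected it to be Eisenstein at the level too, and to factor through the Satake compactification. We construct the map integrally, show that it is unramified also in prime power level, and prove the first expectation. We prove the second outside an explicit exceptional case at split primes. In that case we show that it fails, for every imaginary quadratic field. In particular, the map is nonzero for infinitely many levels.

## 1. Introduction

Let $F$ be an imaginary quadratic field with ring of integers $\mathcal O$, and put $w=|\mathcal O^\times|$. Let $\mathcal N$ be a nonzero ideal such that $\mathcal O^\times\to(\mathcal O/\mathcal N)^\times$ is injective, and let $K=F(\mathcal N)$ be the ray class field. Write $\sigma_{\mathfrak a}$ for the Artin symbol of an ideal and $\mathbf N\mathfrak a$ for its norm. Let $\mathfrak c$ be a nonzero proper ideal prime to $\mathcal N$.

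### 1.1. Previous results

Over $\mathbb Q$, Busuioc [Bu] and Sharifi [Sh1] defined a map from the homology of $X_1(N)$ to $K_2$ of a cyclotomic ring. Its Eisenstein property was proved in increasing generality by Fukaya–Kato [FK], Sharifi–Venkatesh [SV], Lecouturier–Wang [LW] and Xu [Xu]. Xu treats all Hecke operators and inverts only 2. See [Sh2] for a recent account.

Over $F$, the best results known to me are those of Lecouturier, Sharifi, Shih and Wang [LSSW]. Their main theorem constructs a map
$$
{}_{\mathfrak c}\Pi_{\mathcal N}\colon H_1(Y_1(\mathcal N),\mathbb Z[\tfrac1{30}])\longrightarrow K_2(\mathcal O'_K)\otimes\mathbb Z[\tfrac1{30}]
$$
that is Eisenstein away from $\mathcal N$. Here $\mathcal O_K'$ is $\mathcal O_K[1/\mathcal N]$ if $\mathcal N$ is a prime power, and $\mathcal O_K$ otherwise. They leave three questions open.

1. They expect the map to be invariant under the dual Hecke operators $U_{\mathfrak q}^*$ for $\mathfrak q\mid\mathcal N$ (Remark 5.2.10).
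2. They expect it to factor through the homology of the Satake compactification $X_1(\mathcal N)$ (end of §5.1). Their Theorem 5.2.9 proves this for the $\chi$-component of the $p$-part, when $p\ge7$, $\mathcal N$ is squarefree at the primes over $p$, and $\chi$ avoids certain characters. There are excluded characters for split, inert and ramified $p$.
3. They do not show that the map is ever nonzero.

### 1.2. New results

Consider pairs $(L,v)$, where $L$ is a projective $\mathcal O$-module of rank two and $v\in L/\mathcal NL$ has annihilator $\mathcal N$. Letting $(L,v)$ run over isomorphism classes, we have
$$
Y_1(\mathcal N)=\coprod \operatorname{Aut}(L,v)\backslash\mathbb H^3,\qquad \mathcal H(\mathcal N):=\bigoplus\operatorname{Aut}(L,v)^{\rm ab}.
$$
The group $\mathcal H(\mathcal N)$ is the integral first orbifold homology of $Y_1(\mathcal N)$. Since $\mathrm{GL}_2(F)$ has no element of prime order $\ge5$, we have $\mathcal H(\mathcal N)[\frac16]=H_1(Y_1(\mathcal N),\mathbb Z[\frac16])$.

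A Hecke correspondence attaches to $(L,v)$ a finite set of pairs $(L',v')$, with $L'$ a lattice in $L\otimes F$. It acts on homology by the transfer formula
$$
[L,v,\gamma]\longmapsto\sum\,[L',v',\gamma^{n(L',v')}].\tag{1.1}
$$
The sum is over representatives of the orbits of $\gamma$ on this set, and $n(L',v')$ is the length of the orbit. We use the following correspondences.

- $T_{\mathfrak q}$, for a prime $\mathfrak q\nmid\mathcal N$: all $L'\supset L$ with $L'/L\cong\mathcal O/\mathfrak q$, with $v'$ the image of $v$.
- $S_{\mathfrak a}$, for $\mathfrak a$ prime to $\mathcal N$: the lattice $L'=\mathfrak a^{-1}L$, with $v'$ the image of $v$.
- $U^*_{\mathfrak q}$, for a prime $\mathfrak q\mid\mathcal N$: all $(L',v')$ with $L'\subset L$, $L/L'\cong\mathcal O/\mathfrak q$ and $v'\mapsto v$. This is the transpose of $U_{\mathfrak q}$.

Put $\Lambda_{\mathfrak c}=\mathbb Z[1/\gcd(30,\mathbf N\mathfrak c)]$. Thus $\Lambda_{\mathfrak c}=\mathbb Z$ when $\mathfrak c$ is prime to 30.

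**Theorem A.** *There is a homomorphism ${}_{\mathfrak c}\Pi\colon\mathcal H(\mathcal N)\to K_2(K)\otimes\Lambda_{\mathfrak c}$ which becomes the map of* [LSSW] *after inverting 30, and has the following properties.*

1. *For every $\mathcal N$, prime powers included, $w\cdot{}_{\mathfrak c}\Pi$ takes values in $K_2(\mathcal O_K)\otimes\Lambda_{\mathfrak c}$.*
2. *It is Eisenstein at all primes:*
$$
{}_{\mathfrak c}\Pi\circ S_{\mathfrak a}=\sigma_{\mathfrak a}\circ{}_{\mathfrak c}\Pi,\qquad
{}_{\mathfrak c}\Pi\circ T_{\mathfrak q}=(\mathbf N\mathfrak q+\sigma_{\mathfrak q})\circ{}_{\mathfrak c}\Pi\ \ (\mathfrak q\nmid\mathcal N),\qquad
{}_{\mathfrak c}\Pi\circ U_{\mathfrak q}^*={}_{\mathfrak c}\Pi\ \ (\mathfrak q\mid\mathcal N).
$$
3. *For a second auxiliary ideal $\mathfrak c'$, we have $(\mathbf N\mathfrak c'^2-\sigma_{\mathfrak c'})\circ{}_{\mathfrak c}\Pi=(\mathbf N\mathfrak c^2-\sigma_{\mathfrak c})\circ{}_{\mathfrak c'}\Pi$ over $\Lambda_{\mathfrak c\mathfrak c'}$.*

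So if $F\ne\mathbb Q(\sqrt{-3})$ and $\mathfrak c$ is prime to 30, inverting 2 suffices to get a fully Eisenstein map to $K_2(\mathcal O_K)$.

For a prime $p$ not invertible in $\Lambda_{\mathfrak c}$, let ${}_{\mathfrak c}\Pi_p$ be the $p$-primary component. Let $\kappa$ be the $p$-adic cyclotomic character and $\omega$ the Teichmüller character. For $\mathfrak p\mid p$, let $D_{\mathfrak p}\subset\operatorname{Gal}(F^{\rm ab}/F)$ be the decomposition group, and put
$$
M_{\mathfrak p}=\{\mu\in K_2(K)\otimes\mathbb Z_p:\ \sigma\mu=\kappa(\sigma)\mu\text{ for all }\sigma\in D_{\mathfrak p}\}.
$$
This group is zero unless the completions of $K$ above $\mathfrak p$ contain the $p$-th roots of unity.

**Theorem B.** *Let $p$ be odd and not invertible in $\Lambda_{\mathfrak c}$, and let $u\in\operatorname{Aut}(L,v)$ be unipotent. If $p$ is inert or ramified in $F$, then ${}_{\mathfrak c}\Pi_p(u)=0$. If $p$ splits, then ${}_{\mathfrak c}\Pi_p(u)\in\sum_{\mathfrak p\mid(p,\mathcal N)}M_{\mathfrak p}$.*

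Call a $p$-adic character $\chi$ of $\operatorname{Gal}(K/F)$ of order prime to $p$ *exceptional* if $p$ splits and $\chi|_{D_{\mathfrak p}}=\omega|_{D_{\mathfrak p}}$ for some $\mathfrak p\mid p$.

**Corollary.** *Let $p\ge5$ be not invertible in $\Lambda_{\mathfrak c}$, let $\mathcal N$ be any level, and let $\chi$ be non-exceptional. Then the $\chi$-component ${}_{\mathfrak c}\Pi_p^\chi$ factors through $H_1(X_1(\mathcal N),\mathbb Z_p)$. If also $\chi\ne\omega^2$, there is a unique map*
$$
\Pi^\chi\colon H_1(X_1(\mathcal N),\mathbb Z_p)\to (K_2(\mathcal O_K)\otimes\mathbb Z_p)^{(\chi)}
$$
*with ${}_{\mathfrak c}\Pi_p^\chi=(\mathbf N\mathfrak c^2-\sigma_{\mathfrak c})\Pi^\chi$ for all such $\mathfrak c$. It is Eisenstein at all primes.*

The exception at split primes cannot be removed.

**Theorem C.** *Fix $F$, $\mathfrak c$, an odd split prime $p=\mathfrak p\bar{\mathfrak p}$ not dividing $\mathbf N\mathfrak c$, and $n\ge1$. There are infinitely many ideals $\mathfrak d$ prime to $p\mathfrak c$ such that, in level $\mathcal N=\mathfrak p^n\mathfrak d$, some unipotent element $u$ has image ${}_{\mathfrak c}\Pi_p(u)$ of order exactly $p^n$.*

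Unipotent classes vanish in $H_1(X_1(\mathcal N),\mathbb Z)$. Taking $p\ge7$, we conclude that for every $F$ and $\mathfrak c$ there are infinitely many levels at which the map of [LSSW] is nonzero and does not factor through $X_1(\mathcal N)$. Inverting a fixed finite set of primes does not repair this.

The use of trace-fixed elements comes from [Ka, §1.10], [SV] and [LSSW]. Pushforward by isogenies is the tool for operators at the level in the cyclotomic case [LW], [Xu]. Theorem B rests on a universal norm argument. Theorem C reduces a Hilbert symbol to an exponential sum on the reduction of a CM elliptic curve.

## 2. The integral map and its Hecke properties

### 2.1. Complex multiplication

Ground fields $k$ are extensions of $F$. A *CM curve* is an elliptic curve $E/k$ with an action of $\mathcal O$ that induces the inclusion $\mathcal O\subset k$ on the Lie algebra. A *surface* is an abelian variety $A=E\otimes_{\mathcal O}L$ with $L$ projective of rank two. An isogeny is *prime to $\mathfrak c$* if it is injective on $\mathfrak c$-torsion. We use the following standard facts; see [Si2, Ch. II], [dS, II.1] and [ST].

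**(CM1)** The functor $L\mapsto E\otimes L$ is fully faithful, also over $\bar k$, and $(E\otimes L)[\mathfrak a]=E[\mathfrak a]\otimes L$. A point of $E\otimes L$ with annihilator $\mathfrak a\neq0$ has field of definition $k(E[\mathfrak a])$.

**(CM2)** Let $E$ be defined over $\bar F$. Suppose $\sigma\in\operatorname{Gal}(\bar F/F)$ acts on $F^{\rm ab}$ as the Artin symbol of an integral finite idele $s$. Then there is an isogeny $\lambda\colon E\to E^\sigma$ with kernel $E[s]$ such that $\lambda z=(sz)^\sigma$ for all torsion points $z$.

**(CM3)** Pairs $(E,P)$ with $P$ generating $E[\mathcal N]$ have no nontrivial automorphisms, and $\operatorname{Gal}(K/F)$ permutes their geometric isomorphism classes simply transitively. Hence there is such a pair over $K$, and every pair over any $k$ is its base change along some $F$-embedding $K\to k$.

**(CM4)** Over a $p$-adic field, a CM curve acquires good reduction over an extension whose ramification index divides $w$.

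### 2.2. Trace-fixed elements

Let $m$ be a positive multiple of $\mathbf N\mathfrak c$; unless stated otherwise, $m=\mathbf N\mathfrak c$. Put $\Lambda=\mathbb Z[1/\gcd(30,m)]$, and let $\Sigma$ be the monoid of positive integers prime to $m$. For a surface $A$, let $G_2\xrightarrow{\partial}G_1\xrightarrow{\partial}G_0$ be the Gersten complex
$$
K_2(k(A))\otimes\Lambda\longrightarrow\bigoplus_{\text{curves }C}k(C)^\times\otimes\Lambda\longrightarrow\bigoplus_{\text{closed points}}\Lambda .
$$
We write it additively, and $f|_C$ denotes the function $f$ placed on $C$. The residue of $\{f,t\}$ along $t=0$ is $f$, for a unit $f$ and a uniformizer $t$. An element $a\in\Sigma$ acts on the complex by the pushforward $[a]_*$.

**Lemma 2.1.** *The sequence $0\to G_2^\Sigma\to G_1^\Sigma\to G_0^\Sigma$ is exact.*

*Proof.* For $1\le i\le4$, the numbers $a^i-1$ with $a\in\Sigma$ generate the unit ideal of $\Lambda$. Indeed, let $\ell$ be a prime not invertible in $\Lambda$. If $\ell\nmid m$, take $a=\ell$. Otherwise $\ell\ge7$, and we take $a$ to be a primitive root modulo $\ell$.

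So for each $i$ there is an element of $\Lambda[\Sigma]$ of augmentation 1 that is killed by the character $a\mapsto a^i$. Let $\varepsilon$ be the product of these four elements.

On an elliptic curve $E$, the seesaw principle shows that the graph of $[a]$ is linearly equivalent to
$$
a^2(0\times E)+a(\Delta-0\times E-E\times0)+E\times0 .
$$
Now $A$ is a product of two elliptic curves, and Chow correspondences act on the homology of $G_\bullet$ [Ro]. On this homology we therefore have $[a]_*=[0]_*+\sum_{i=1}^4a^i\varpi_i$, with $\varpi_i$ independent of $a$. Pushforward by the zero map kills $G_2$ and $G_1$. Hence $\varepsilon$ kills $H_2(G_\bullet)$ and $H_1(G_\bullet)$.

As $\varepsilon$ is the identity on fixed elements, $\partial$ is injective on $G_2^\Sigma$. For the same reason, a fixed cycle $\vartheta\in G_1$ equals $\partial\xi$ for some $\xi\in G_2$. Then $([a]_*-1)\xi\in H_2(G_\bullet)$, so $\varepsilon\xi$ is fixed, and $\partial(\varepsilon\xi)=\vartheta$. ∎

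On a CM curve $E$, the element $\varepsilon$ kills $\operatorname{Pic}^0(E)\otimes\Lambda$ and $k^\times\otimes\Lambda$. The same argument gives Kato's function: the unique $\Sigma$-fixed element $\theta_E\in k(E)^\times\otimes\Lambda$ with divisor $\mathbf N\mathfrak c\,(0)-E[\mathfrak c]$. By uniqueness, $\psi_*\theta_{E'}=\theta_E$ for every isogeny $\psi\colon E'\to E$ prime to $\mathfrak c$.

Put $e_A=\mathbf N\mathfrak c^2(0)-A[\mathfrak c]$. For a splitting $A=E_1\times E_2$, the element
$$
\vartheta=\theta_{E_1}|_{E_1\times E_2[\mathfrak c]}+\mathbf N\mathfrak c\cdot\theta_{E_2}|_{0\times E_2}\in G_1^\Sigma\tag{2.1}
$$
satisfies $\partial\vartheta=e_A$.

### 2.3. Potentials

We need to evaluate along whole fibres of isogenies, and these can meet the support of every element of the form (2.1). We therefore enlarge $G_1^\Sigma$. Put
$$
\widetilde G=(G_1^\Sigma\oplus G_2)\big/\{(\partial\xi,-\xi):\xi\in G_2^\Sigma\}.
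$$
Write $\vartheta+\eta$ for the class of $(\vartheta,\eta)$, and define $r\colon\widetilde G\to G_1$ by $r(\vartheta+\eta)=\vartheta+\partial\eta$. By Lemma 2.1, the sequence
$$
0\to G_2\to\widetilde G\xrightarrow{\ \partial r\ }G_0
$$
is exact.

A *potential* for $e\in\partial(G_1^\Sigma)$ is an element $\Omega\in\widetilde G$ with $\partial r(\Omega)=e$. It is *regular* at a finite set $Z$ of closed points if $r(\Omega)$ has no component on a curve meeting $Z$.

By Quillen's theorem [Qu, §7], the Gersten complex of the semilocal ring $\mathcal O_{A,Z}$ is a resolution of $K_2(\mathcal O_{A,Z})$. So if $Z$ avoids the support of $e$, potentials for $e$ regular at $Z$ exist. Any two differ by an element of $K_2(\mathcal O_{A,Z})\otimes\Lambda$. For such an element $\xi$ and a zero-cycle $z=\sum n_y(y)$ supported on $Z$, put
$$
\langle\xi,z\rangle=\sum n_yN_{k(y)/k}\,\xi(y)\in K_2(k)\otimes\Lambda .
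$$

If $\gamma\in\operatorname{Aut}(A)$ fixes $e$ and $z$, define
$$
\Pi^e_z(\gamma)=\langle\gamma^*\Omega-\Omega,\,z\rangle,
$$
where $\Omega$ is a potential for $e$ regular along $z$. This does not depend on $\Omega$, because $\langle\gamma^*\xi,z\rangle=\langle\xi,z\rangle$. For $e=e_A$ we write $\Pi_{A,z}(\gamma)$.

**Lemma 2.2.**

(a) *$\Pi_z^e(\gamma)$ is additive in $\gamma$, $e$ and $z$. It is compatible with isomorphisms, with field embeddings, and with replacing $m$ by a multiple.*

(b) *If $\gamma$ fixes $e$ and $\gamma^n$ fixes $z$, then $\Pi^e_z(\gamma^n)=\Pi^e_{z+\gamma z+\dots+\gamma^{n-1}z}(\gamma)$. The same holds with the roles of $e$ and $z$ exchanged.*

*Now let $\phi\colon A'\to A$ be an isogeny with $\phi\gamma'=\gamma\phi$. The following hold whenever both sides are defined.*

(c) *If $\phi$ is prime to $\mathfrak c$, then $\Pi_{A,z}(\gamma)=\Pi_{A',\phi^*z}(\gamma')$.*

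(d) *If $\deg\phi$ divides a power of $m$, then $\Pi^e_{\phi(x')}(\gamma)=\Pi^{\phi^*e}_{x'}(\gamma')$ for $x'\in A'(k)$.*

*Proof.* Part (a) follows from the definition. Part (b) follows from the identity $(\gamma^n)^*-1=(\gamma^*-1)\sum_{i<n}(\gamma^i)^*$.

For (c), the map $\phi_*$ commutes with $\Sigma$ and sends $e_{A'}$ to $e_A$. So it sends potentials regular at $\phi^{-1}Z$ to potentials regular at $Z$. Base change for the transfer along the finite étale map $\phi$ gives $\langle\phi_*\xi,z\rangle=\langle\xi,\phi^*z\rangle$, and (c) follows.

For (d), the square formed by $\phi$ and $[a]$ is cartesian for $a\in\Sigma$. So $\phi^*$ commutes with $\Sigma$, and we can pull back potentials. ∎

### 2.4. Definition of the map

Fix a pair $(E,P)$ over $K$ as in (CM3). Define
$$
{}_{\mathfrak c}\Pi([L,v,\gamma])=\Pi_{A,x}(\gamma),\qquad A=E\otimes L,\quad x=P\otimes v .
$$

We compare this with [LSSW, §§3.4, 4.1, 5.1], matching the sign conventions. That construction works over $F(\mathcal N\mathfrak f)$ for an auxiliary ideal $\mathfrak f$. It takes a transform $\mu^*\vartheta$ of (2.1) by an automorphism $\mu$, chosen to avoid the point $(0,P_1)\in E_r\times E_1$. It then evaluates at this point the trace-fixed element $\Theta(\gamma)$ with residue $(\gamma^*-1)\mu^*\vartheta$.

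Elements that are trace-fixed in the sense of [LSSW] are $\Sigma$-fixed once $m$ is sufficiently divisible. Thus $\Theta(\gamma)=\gamma^*\Omega-\Omega$ for the potential $\Omega=\mu^*\vartheta$.

Take $(E,P)$ to be the $K$-model of $(E_1,P_1)$. By Lemma 2.2(a), the two maps agree in $K_2(F(\mathcal N\mathfrak f))$ after inverting $30\,|(\mathcal O/\mathfrak f)^\times|$, for every $\mathfrak f$. This property characterizes the map of [LSSW, Proposition 4.1.4]. Their groups also contain the scalars $\mathcal O^\times$, which contribute nothing after inverting 6.

### 2.5. Proof of Theorem A(2) and A(3)

**The operator $S_{\mathfrak a}$.** Apply (CM2) to an idele that generates $\mathfrak a$ and is 1 at the primes dividing $\mathcal N$. We get $(E\otimes\mathfrak a^{-1},P\otimes1)\cong(E,P)^{\sigma_{\mathfrak a}}$. This isomorphism is unique, hence defined over $K$. Tensor it with $L$ and apply Lemma 2.2(a).

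**The operator $U^*_{\mathfrak q}$.** The only lattice that can occur is $L'=\mathfrak qL+\mathcal Ov$. The element $v$ has $|\mathcal NL/\mathcal NL'|=\mathbf N\mathfrak q$ lifts $v'\in L'/\mathcal NL'$, and each has annihilator $\mathcal N$. The isogeny $\phi\colon A'=E\otimes L'\to A$ has degree $\mathbf N\mathfrak q$, so the points $P\otimes v'$ make up the whole fibre $\phi^*x$. By (1.1) and Lemma 2.2(b),(c),
$$
{}_{\mathfrak c}\Pi(U_{\mathfrak q}^*[L,v,\gamma])=\Pi_{A',\phi^*x}(\gamma)=\Pi_{A,x}(\gamma).
$$

**The operator $T_{\mathfrak q}$.** The isogenies $A\to E\otimes L'$ are the maps $\phi_C\colon A\to A/C$, where $C$ runs over the $\mathbf N\mathfrak q+1$ lines in $A[\mathfrak q]$. As cycles,
$$
\sum_C C=\mathbf N\mathfrak q\,(0)+A[\mathfrak q].\tag{2.2}
$$
For an ideal $\mathfrak a$, write $\phi_{\mathfrak a}$ for the isogeny $A\to A/A[\mathfrak a]=E\otimes\mathfrak a^{-1}L$.

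Suppose $\mathfrak q\nmid\mathfrak c$. Lemma 2.2(b),(c) and (2.2) give
$$
{}_{\mathfrak c}\Pi(T_{\mathfrak q}[L,v,\gamma])=\Pi_{A,\sum_C(x+C)}(\gamma)=\mathbf N\mathfrak q\,\Pi_{A,x}(\gamma)+\Pi_{A,x+A[\mathfrak q]}(\gamma).
$$
By Lemma 2.2(c) for $\phi_{\mathfrak q}$, the last term is ${}_{\mathfrak c}\Pi(S_{\mathfrak q}[L,v,\gamma])$.

Suppose $\mathfrak q\mid\mathfrak c$. Apply (2.2) on $A$ and on $A/A[\mathfrak c]$ to get
$$
\sum_C\phi_C^*e_{A/C}=\mathbf N\mathfrak q\,e_A+\phi_{\mathfrak q}^*e_{A/A[\mathfrak q]}.
$$
The same conclusion now follows from Lemma 2.2(b),(d).

**Change of $\mathfrak c$.** Take $m=\mathbf N(\mathfrak c\mathfrak c')$. By the relation for $S_{\mathfrak c'}$ and Lemma 2.2(d), the left side of A(3) is $\Pi^e_x$, where
$$
e=\mathbf N\mathfrak c'^2e_A-\phi_{\mathfrak c'}^*e_{A/A[\mathfrak c']}
=\mathbf N(\mathfrak c\mathfrak c')^2(0)-\mathbf N\mathfrak c'^2A[\mathfrak c]-\mathbf N\mathfrak c^2A[\mathfrak c']+A[\mathfrak c\mathfrak c'].
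$$
This cycle is symmetric in $\mathfrak c$ and $\mathfrak c'$. ∎

## 3. Integrality

Theorem A(1) is a special case of the following statement.

**Proposition 3.1.** *Let $k$ be a number field. Let $x\in A(k)$ be a nonzero torsion point whose annihilator is prime to $\mathfrak c$, and let $\gamma\in\operatorname{Aut}(A)$ fix $x$. Then $w\,\Pi_{A,x}(\gamma)\in K_2(\mathcal O_k)\otimes\Lambda$.*

*Proof.* The group $K_2(\mathcal O_k)$ is the common kernel of the tame symbols, and a local extension multiplies a tame symbol by the ramification index. By (CM4), it suffices to show that the tame symbol of $\Pi_{A,x}(\gamma)$ vanishes when $k$ is a local field over which $E$ has good reduction.

Let $\mathcal A$ be the abelian scheme extending $A$. We use the Gersten complex of $\mathcal A$, and regard (2.1) as an element of it with trivial component on the special fibre $\mathcal A_s$.

*Step 1: there are no vertical terms.* The operator $[a]_*$ multiplies the order of a function on $E_i$ along the special fibre by $a^2$. So $\theta_{E_i}$ has order zero there. Consequently $\partial\vartheta$, computed on $\mathcal A$, is the closure $\bar e$ of $e_A$.

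Let $\xi\in G_2^\Sigma$ satisfy $\partial\xi=\gamma^*\vartheta-\vartheta$ on $A$. On $\mathcal A$ we then have $\partial\xi=\gamma^*\vartheta-\vartheta+f|_{\mathcal A_s}$ for some $f$. Since $\partial^2=0$, the divisor of $f$ vanishes, so $f$ is constant. It is $\Sigma$-fixed, while $[a]_*f=f^{a^4}$. Applying $\varepsilon$ shows that $f$ is trivial.

Let $R$ be the local ring of $\mathcal A$ at the reduction $\bar x$ of $x$. Gersten's conjecture for $K_2$ holds for local rings of smooth schemes over a discrete valuation ring [Bl], [GL]. So the Gersten complex of $R$ resolves $K_2(R)$. The value at $x$ of an element of $K_2(R)$ has trivial tame symbol.

*Step 2: the case where $\bar x$ is not in the support of $\bar e$.* Then $\vartheta=\partial\eta$ on $\operatorname{Spec}R$ for some $\eta\in G_2$. The potential $\Omega=\vartheta-\eta$ is regular at $x$. The element $\gamma^*\Omega-\Omega=\xi-\gamma^*\eta+\eta$ has no residue on $\operatorname{Spec}R$, so it lies in $K_2(R)\otimes\Lambda$. This settles the case.

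*Step 3: the remaining case.* Now $\bar x$ is killed by two coprime ideals, so $\bar x=0$. As $x\neq0$, the prime of $\mathcal O$ below the valuation divides the annihilator of $x$. Hence it does not divide $\mathfrak c$, and $\mathcal A[\mathfrak c]$ is étale. On $\operatorname{Spec}R$, the cycle $\bar e$ is therefore $\mathbf N\mathfrak c^2-1$ times the zero section.

Choose generators $s,t\in R$ of the ideal of the zero section. After a linear change over the valuation ring, we may assume $s(x)=0$ and $t(x)\ne0$. There is $\eta\in G_2$ with
$$
\vartheta-\partial\eta=(\mathbf N\mathfrak c^2-1)\cdot s|_{t=0}\quad\text{on }\operatorname{Spec}R .
$$
The potential $\Omega=\vartheta-\eta$ is regular at $x$. Write
$$
s'=\gamma^*s=g_{11}s+g_{12}t,\qquad t'=\gamma^*t=g_{21}s+g_{22}t,\qquad\delta=\det(g_{ij}),
$$
with $g_{ij}\in R$. Since $t'(x)=t(x)$, we have $g_{22}(x)=1$, so $g_{22}$ is a unit. Modulo $(s,t)$, the element $\delta$ is the determinant of $\gamma$ on the cotangent space, namely $\det\gamma\in\mathcal O^\times$. Put
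$$
\rho=\{s,\ t'/(g_{22}t)\}+\{\delta/g_{22},\ t'\}.
$$
We have $t'/(g_{22}t)=1$ on $s=0$, and $s\delta/g_{22}=s'$ on $t'=0$. Hence $\partial\rho=s'|_{t'=0}-s|_{t=0}$ on $\operatorname{Spec}R$, and
$$
\gamma^*\Omega-\Omega\equiv(\mathbf N\mathfrak c^2-1)\rho\pmod{K_2(R)\otimes\Lambda}.
$$

The first symbol in $\rho$ is regular at $x$. It restricts to zero at the generic point of the curve $s=0$, which is smooth at $x$. So it vanishes at $x$.

The second symbol has value $\{\delta(x),t(x)\}$, whose tame symbol is a power of the reduction of $\det\gamma$. This is killed by 12. Finally $\mathbf N\mathfrak c^2-1\in12\Lambda$, because each of 2 and 3 is either invertible in $\Lambda$ or prime to $\mathbf N\mathfrak c$. ∎

## 4. Unipotent elements

Fix an odd prime $p$ not invertible in $\Lambda$. From now on, all Gersten complexes and $K$-groups are tensored with $\mathbb Z_{(p)}$.

We use Weil reciprocity for $K_3^M$ of the function field of a smooth projective curve, due to Bass–Tate and Suslin (see [Ro, §2]). If $\eta\in K_2(k(E))$ and $h\in k(E)^\times$ are such that $\partial\eta$ and $\operatorname{div}h$ have disjoint supports, it says that
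$$
\langle\eta,\operatorname{div}h\rangle=\sum_zN_{k(z)/k}\{\partial_z\eta,h(z)\}.\tag{4.1}
$$

Let $A=E_1\times E_2$. For $b\in\operatorname{Hom}(E_2,E_1)$, put $u_b(z_1,z_2)=(z_1+bz_2,z_2)$. Let $y\in E_2(k)\setminus E_2[\mathfrak c]$. With $\vartheta$ as in (2.1), the difference of potentials $u_b^*\vartheta-\vartheta\in G_2$ has no residue along $E_1\times y$. Let
$$
\beta(y,b)\in K_2(k(E_1))
$$
be its restriction to this curve.

Suppose that $by=0$, so that $u_b$ fixes $E_1\times y$ pointwise. For a closed point $z$ of $E_1$, choose a potential $\Omega=\vartheta-\eta$ regular at $(z,y)$. Then $\eta$ has no residue along $E_1\times y$, and $u_b^*\eta-\eta$ restricts to zero on it. So $\beta(y,b)$ is also the restriction of $u_b^*\Omega-\Omega$. It follows that $\beta(y,b)$ is regular everywhere, and that
$$
\langle\beta(y,b),D\rangle=\Pi_{A,D\times y}(u_b)
$$
for every divisor $D$ on $E_1$. For $z\in E_1(k)$ and $by=0$, put
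$$
B(z,y,b)=\Pi_{A,(z,y)}(u_b).
$$

**Lemma 4.1.**

(a) *$B(z,y,b)$ is additive in $z$. If a divisor $D$ has sum $z$ in the group law, then $\langle\beta(y,b),D\rangle=B(z,y,b)$.*

(b) *Let $\phi\colon E_1'\to E_1$ be an isogeny prime to $\mathfrak c$, with dual $\hat\phi$. If $b'\colon E_2\to E_1'$ kills $y$, then $B(z,y,\phi b')=B(\hat\phi z,y,b')$.*

(c) *Let $\psi\colon E_2'\to E_2$ be an isogeny prime to $\mathfrak c$. Then*
$$
B(z,y,b)=\sum_{y'}N_{k(y')/k}\,B(z,y',b\psi),
$$
*where $y'$ runs over the closed points of $\psi^{-1}(y)$ and each term is formed over $k(y')$.*

*Proof.* (a) The automorphism $(-1,1)$ fixes $(0,y)$ and conjugates $u_b$ to its inverse. As $p$ is odd, $B(0,y,b)=0$. By (4.1), $\langle\beta(y,b),D\rangle$ depends only on the class of $D$. These two facts give (a).

(b) By Lemma 2.2(c) for the isogeny $(\phi,1)$, the left side equals $\langle\beta(y,b'),\phi^*(z)\rangle$. The sum of the divisor $\phi^*(z)$ is $\hat\phi z$ plus a point killed by 2. Now apply (a).

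(c) This is Lemma 2.2(c) for the isogeny $(1,\psi)$, together with compatibility with field extension. ∎

**Lemma 4.2.** *Let $k$ be a number field and $\mathfrak p\mid p$. Suppose that $z$ is $\mathfrak p$-power torsion, and that $y$ is torsion with annihilator prime to $\mathfrak c$ and divisible by $\mathfrak p$. Then $B(z,y,b)=0$.*

*Proof.* Fix $j\ge1$ and write $z=p^jz'$ with $z'\in E_1[\mathfrak p^\infty]$. Choose a generator $\pi$ of a power of $\mathfrak p$ with $\pi z'=0$.

If $\pi y'=y$, then the annihilator of $y'$ is divisible by $\pi$, because $\mathfrak p$ divides the annihilator of $y$. By (CM1), $z'$ is rational over $k(y')$. Lemma 4.1(a),(c) gives
$$
B(z,y,b)=p^j\sum_{y'}N_{k(y')/k}\,B(z',y',b\pi).
$$
By Proposition 3.1, the right side lies in $(p^j/w)K_2(\mathcal O_k)$. The group $K_2(\mathcal O_k)$ is finite [Ga], and $j$ is arbitrary. ∎

### Proof of Theorem B

We may assume $u\ne1$. The kernel of $u-1$ is a direct summand of $L$. So there is a splitting $A=E_1\times E_2$ over $K$ in which $u=u_b$ and $x=(z,y)$, with $by=0$.

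If $y=0$, then $(1,-1)$ fixes $x$ and conjugates $u$ to its inverse, so ${}_{\mathfrak c}\Pi_p(u)=0$.

Otherwise ${}_{\mathfrak c}\Pi_p(u)=B(z,y,b)$. By additivity we may treat the primary components of $z$ separately. Those of order prime to $p$ contribute zero. So assume that $z$ is $\mathfrak p$-power torsion, for a prime $\mathfrak p\mid(p,\mathcal N)$. By Lemma 4.2, we may also assume that the annihilator $\mathfrak d$ of $y$ is prime to $\mathfrak p$.

Let $\psi$ be an isogeny from $E_2$ whose kernel is $\mathfrak p$-power torsion. Every point of $\psi^{-1}(\psi y)$ other than $y$ has annihilator divisible by $\mathfrak p$. So Lemmas 4.1(c) and 4.2 give
$$
B(\tilde z,\psi y,\tilde b)=B(\tilde z,y,\tilde b\psi)\tag{4.2}
$$
for every homomorphism $\tilde b$ killing $\psi y$ and every rational $\mathfrak p$-power torsion point $\tilde z$ of its target.

*Suppose that $p$ is not split.* Then $\bar{\mathfrak p}=\mathfrak p$. Choose a generator $\pi$ of a power of $\mathfrak p$ with $\pi\equiv1\pmod{\mathfrak d}$ and $\bar\pi z=0$. By (4.2) and Lemma 4.1(b),
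$$
B(z,y,b)=B(z,\pi y,b)=B(z,y,\pi b)=B(\bar\pi z,y,b)=0 .
$$

*Suppose that $p$ is split.* Let $s$ be a nonzero element of $\mathcal O_{\mathfrak p}=\mathbb Z_p$, viewed as an idele. Let $\sigma$ lift its Artin symbol, so that $\kappa(\sigma)=p^{\operatorname{ord}s}/s$.

By (CM2) we get isogenies $\lambda_i\colon E_i\to E_i^\sigma$ of degree $p^{\operatorname{ord}s}$, with $b^\sigma\lambda_2=\lambda_1b$. They are defined over $K$ by (CM1), since $E^\sigma$ is $K$-isomorphic to some $E\otimes\mathfrak a^{-1}$ (§2.5). We have $\lambda_2y=y^\sigma$. Writing $z=sz_1$ with $z_1\in E_1[\mathfrak p^\infty]$, we also have
$$
\hat\lambda_1(z^\sigma)=\hat\lambda_1\lambda_1z_1=\kappa(\sigma)z .
$$
By (4.2) and Lemma 4.1,
$$
\sigma B(z,y,b)=B(z^\sigma,\lambda_2y,b^\sigma)=B(z^\sigma,y,\lambda_1b)=B(\hat\lambda_1z^\sigma,y,b)=\kappa(\sigma)B(z,y,b).
$$
These elements $\sigma$ topologically generate $D_{\mathfrak p}$. Hence $B(z,y,b)\in M_{\mathfrak p}$. ∎

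### Proof of the Corollary

If $M_{\mathfrak p}^{(\chi)}\neq0$, then $\chi\equiv\kappa$ modulo $p$ on $D_{\mathfrak p}$, so $\chi=\omega$ there. Thus for non-exceptional $\chi$, Theorem B shows that ${}_{\mathfrak c}\Pi_p^\chi$ kills all unipotent classes.

The space $X_1(\mathcal N)$ is obtained from $Y_1(\mathcal N)$ by coning off the cusp cross-sections. The unipotent elements have index dividing $w^2$ in each cusp stabilizer. So for $p\ge5$, the group $H_1(X_1(\mathcal N),\mathbb Z_p)$ is the quotient of $\mathcal H(\mathcal N)\otimes\mathbb Z_p$ by the unipotent classes. This gives the factorization.

If $\chi\ne\omega^2$, choose $\mathfrak c$ prime to $p\mathcal N$ with $\chi(\mathfrak c)\not\equiv\mathbf N\mathfrak c^2$ modulo $p$. Then $\mathbf N\mathfrak c^2-\sigma_{\mathfrak c}$ is invertible on the $\chi$-component. As in [LSSW, §4.3], put $\Pi^\chi=(\mathbf N\mathfrak c^2-\sigma_{\mathfrak c})^{-1}{}_{\mathfrak c}\Pi_p^\chi$. The remaining assertions follow from Theorem A. ∎

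## 5. Nonvanishing at the cusps

### 5.1. A formula in Steinberg symbols

Take $E_1=E_2=E$, and write $\theta=\theta_E$.

**Lemma 5.1.** *Let $y\in E(k)\setminus E[\mathfrak c]$ be killed by a positive integer $b$, and let $g$ be a function with divisor $b(0)-b(-y)$. Let $D$ be a divisor of degree zero supported on $E(k)\setminus\mathbb Zy$, with sum $z$. Then*
$$
B(z,y,b)\equiv\mathbf N\mathfrak c\,\{\theta(y),g(D)\}\pmod{bK_2(k)}.
$$

*Proof.* Put $\eta=\beta(y,1)$ and $Y=(-y)-(0)$. Near $E\times y$, the residue of $u_1^*\vartheta-\vartheta$ is
$$
\mathbf N\mathfrak c\,\big(\theta(z_2)|_{z_1+z_2=0}-\theta(z_2)|_{z_1=0}\big).
$$
Both curves are transversal to $E\times y$. So $\eta$ has residue $\theta(y)^{\mathbf N\mathfrak c}$ at $-y$, the inverse residue at $0$, and no other residue.

Let $\tau_j$ be translation by $jy$. Since $u_b=u_1^b$, we have $\beta(y,b)=\sum_{j=0}^{b-1}\tau_j^*\eta$. The divisor $\sum_j\tau_{j*}D-bD$ is principal, say equal to $\operatorname{div}h$. By (4.1),
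$$
B(z,y,b)=b\langle\eta,D\rangle+\langle\eta,\operatorname{div}h\rangle=b\langle\eta,D\rangle+\mathbf N\mathfrak c\,\{\theta(y),h(Y)\}.
$$

It remains to show that $h(Y)=g(D)$. This is a case of Lang's reciprocity law, and we give the argument. Let $C=\sum_j\operatorname{graph}(\tau_j)-b\Delta$ on $E\times E$. The class of its restriction to $\{z_1\}\times E$ does not depend on $z_1$. By the seesaw principle,
$$
C=\operatorname{div}\Phi+V\times E+E\times V'
$$
for a function $\Phi$ and divisors $V,V'$, which we may take disjoint from $D$ and $Y$ respectively. Then $\Phi$ is a unit along $D\times Y$.

The function $\Phi(D,\cdot)$ has divisor $\operatorname{div}h$. The function $\Phi(\cdot,Y)$ has divisor $\sum_j\tau_j^*Y-bY=-bY=\operatorname{div}g$. Hence $h(Y)=\Phi(D\times Y)=g(D)$. ∎

### 5.2. Norms of theta values

Now let $p=\mathfrak p\bar{\mathfrak p}$ and $n$ be as in Theorem C, and embed $F$ in $\mathbb Q_p$ by $\mathfrak p$. Choose a CM curve $E$ with good reduction $\bar E$ over the Witt ring $W(\mathbb F_0)$ of a finite field of characteristic $p$. One obtains such a curve from a ray class field of suitable conductor prime to $p$ [dS, II.1]. Enlarge $\mathbb F_0$ so that the étale group $E[\bar{\mathfrak p}^n\mathfrak c]$ is constant.

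Let $\varphi$ be the Frobenius automorphism of Witt vectors. We recall the following standard facts [dS, II.1].

- The curve $\bar E$ is ordinary, and $E[\mathfrak p^\infty]$ is the connected part of $E[p^\infty]$.
- For a finite extension $\mathbb F/\mathbb F_0$, reduction identifies the prime-to-$\mathfrak p$ torsion of $E(W(\mathbb F))$ with $\bar E(\mathbb F)$.
- The relative Frobenius of $\bar E$ lifts to an isogeny $\lambda\colon E\to E^\varphi$ with kernel $E[\mathfrak p]$. It agrees with $\varphi$ on prime-to-$\mathfrak p$ torsion, and $\hat\lambda$ is étale.

Fix a generator $t_0$ of $E[\bar{\mathfrak p}]$. Choose a positive integer $r$ prime to $p$ such that $\theta^r$ is represented by a rational function, and fix such a function. Put
$$
\Psi(X)=\prod_{j=1}^{p-1}\theta(X+jt_0)^{rj}.
$$
As in Step 1 of Proposition 3.1, its divisor on the smooth model is horizontal. It is supported on the pairwise disjoint sections in $E[\mathfrak c]+\mathbb Zt_0$. So $\Psi(y_0)$ is a unit for every nonzero torsion point $y_0$ with annihilator prime to $p\mathfrak c$.

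**Lemma 5.2.** *There are infinitely many nonzero torsion points $y_0$, with annihilator prime to $p\mathfrak c$, with the following property. For some finite extension $\mathbb F/\mathbb F_0$ with $y_0\in E(W(\mathbb F))$,*
$$
\big(N_{W(\mathbb F)/\mathbb Z_p}\Psi(y_0)\big)^{p-1}\not\equiv1\pmod{p^2}.
$$

*Proof.* *Step 1: reduction to a trace.* We use the Frobenius quotient familiar from the construction of $p$-adic measures from elliptic units [dS]. Since $\lambda$ lifts Frobenius, we can write
$$
(\Psi^\varphi\circ\lambda)/\Psi^p=1+p\widetilde H .
$$
The function $\widetilde H$ is regular on the model at all points of $\bar E$ outside $\bar E[\mathfrak c]+\mathbb Z\bar t_0$. Let $H\in\mathbb F_0(\bar E)$ be its reduction.

At a nonzero torsion point $y_0\in E(W(\mathbb F))$ with annihilator prime to $p\mathfrak c$, we get $\varphi(\Psi(y_0))=\Psi(y_0)^p(1+p\widetilde H(y_0))$. Taking norms gives
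$$
\big(N_{W(\mathbb F)/\mathbb Z_p}\Psi(y_0)\big)^{1-p}\equiv1+p\operatorname{Tr}_{\mathbb F/\mathbb F_p}H(\bar y_0)\pmod{p^2}.\tag{5.1}
$$

*Step 2: $H$ has a pole of order $p-1$.* Choose $Q$ with $Q+t_0\in E[\mathfrak c]\setminus\{0\}$. Let $R$ be the local ring of the model at $\bar Q$, and let $t\in R$ be an equation of the section $Q$. Then $\Psi$ is $t^{-r}$ times a unit of $R$.

We have $t^\varphi\circ\lambda\equiv t^p$ modulo $p$, and both sides vanish on $Q$. Hence
$$
t^\varphi\circ\lambda=t^p+ptf\quad\text{with }f\in R .
$$
The derivative of $\lambda$ has valuation exactly 1, since $\hat\lambda\lambda=p$ and $\hat\lambda$ is étale. So $f$ is a unit. It follows that $H+r\bar f\,t^{1-p}$ is regular at $\bar Q$, which proves the claim.

*Step 3: counting points.* For a prime $\ell$, let $\mathbb F$ be the extension of $\mathbb F_0$ of degree $\ell$. Frobenius acts on the $\bar{\mathfrak p}\mathfrak c$-power torsion of $\bar E$ through $\prod_{\mathfrak q\mid\bar{\mathfrak p}\mathfrak c}\mathcal O_{\mathfrak q}^\times$. The order of this profinite group involves only finitely many primes. So for large $\ell$, the $\bar{\mathfrak p}\mathfrak c$-power torsion of $\bar E(\mathbb F)$ equals that of $\bar E(\mathbb F_0)$.

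Fix $\alpha\in\mathcal O$ prime to $\mathfrak p$ that kills this finite group. For large $\ell$, every point of $\alpha\bar E(\mathbb F)$ then lifts to a torsion point of $E(W(\mathbb F))$ with annihilator prime to $p\mathfrak c$.

The endomorphism $\alpha$ of $\bar E$ is étale, so $H\circ\alpha$ also has a pole of order $p-1$. As this order is prime to $p$, the Artin–Schreier cover $Z^p-Z=H\circ\alpha$ of $\bar E$ is geometrically irreducible. By the Weil bound, this cover and $\bar E$ both have $|\mathbb F|+O(|\mathbb F|^{1/2})$ points over $\mathbb F$, with constants independent of $\ell$.

Away from the poles, a point $X\in\bar E(\mathbb F)$ has $p$ rational points above it if $\operatorname{Tr}_{\mathbb F/\mathbb F_p}H(\alpha X)=0$, and none otherwise. Hence the trace is nonzero for
$$
(1-1/p)|\mathbb F|+O(|\mathbb F|^{1/2})
$$
points $X$. Since $\alpha$ is fixed, the number of distinct points $\alpha X$ obtained tends to infinity with $\ell$. Now apply (5.1). ∎

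### 5.3. Proof of Theorem C

Take $y_0$ and $\mathbb F$ as in Lemma 5.2, and let $\mathfrak d$ be the annihilator of $y_0$. Infinitely many ideals $\mathfrak d$ arise. Discarding finitely many, we may assume that $\mathcal O^\times$ injects into $(\mathcal O/\mathfrak d)^\times$. Put
$$
y=py_0,\qquad b=\mathbf N\mathfrak d,\qquad k_0=W(\mathbb F)[1/p],\qquad k=k_0(\mu_{p^n}).
$$
The integer $b$ is prime to $p$.

The Weil pairing puts $E[\mathfrak p^j]$ and $E[\bar{\mathfrak p}^j]$ in perfect duality. Hence $E[p^n]\subset E(k)$, and inertia acts on $E[\mathfrak p^\infty]$ through $\kappa$. Let $z$ generate $E[\mathfrak p^n]$, and choose $z'\in E[\mathfrak p^{n+1}]$ with $pz'=z$.

*Step 1: a Kummer class.* Choose a non-torsion point $z_0\in E(k)$, and put $D=(z+z_0)-(z_0)$. For $t\in E[p]$, let $f_t$ be a function with divisor $p(t)-p(0)$. By [Si1, Theorem X.1.1], the Kummer character of $f_t(D)\in k^\times/k^{\times p}$ is
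$$
\sigma\longmapsto e_p(\sigma z'-z',\,t),
$$
where $e_p$ is the Weil pairing. Here $\sigma z'-z'\in E[\mathfrak p]$. Put $\tau=f_{t_0}(D)$. Then $k(\tau^{1/p})=k(z')$, and
$$
f_{jt_0+t'}(D)\equiv\tau^j\pmod{k^{\times p}}\qquad\text{for all }t'\in E[\mathfrak p].
$$

*Step 2: computation of $B(z,y,b)$ modulo $p$.* Lemma 4.1(c) with $\psi=[p]$ gives
$$
B(z,y,b)=\sum_{t\in E[p]}B(z,y_0+t,pb).
$$
Apply Lemma 5.1 to each term. The divisor $b(0)-b(-y_0-t)$ is linearly equivalent to $(bt)-(0)$. So the function $g$ of that lemma is $f_{bt}$ times a $p$-th power, up to a constant. Modulo $pK_2(k)$ we obtain
$$
B(z,y,b)\equiv b\,\mathbf N\mathfrak c\sum_{j=1}^{p-1}j\,\Big\{\prod_{t'\in E[\mathfrak p]}\theta(y_0+jt_0+t'),\ \tau\Big\}.
$$
Since $\lambda_*\theta=\theta^\varphi$, the inner product equals $\theta^\varphi(\lambda(y_0+jt_0))=\varphi(\theta(y_0+jt_0))$. Therefore
$$
r\,B(z,y,b)\equiv b\,\mathbf N\mathfrak c\,\{\epsilon,\tau\}\pmod{pK_2(k)},\qquad\text{where }\epsilon=\varphi(\Psi(y_0))\in W(\mathbb F)^\times.\tag{5.2}
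$$

*Step 3: the Hilbert symbol.* The local Artin symbol of the unit $\epsilon\in k^\times$ lies in inertia. It acts on $z'$ through $\kappa$, that is, as multiplication by
$$
N_{k/\mathbb Q_p}(\epsilon)^{-1}=\big(N_{k_0/\mathbb Q_p}\Psi(y_0)\big)^{-(p-1)p^{n-1}}.
$$
By Lemma 5.2, and because $p$ is odd, this is not 1 modulo $p^{n+1}$. So the Artin symbol acts nontrivially on $k(z')=k(\tau^{1/p})$. In other words, the $p$-th Hilbert symbol of $\{\epsilon,\tau\}$ is nontrivial.

The integers $r$, $b$ and $\mathbf N\mathfrak c$ are prime to $p$. By (5.2), the $p$-th Hilbert symbol of $B(z,y,b)$ is nontrivial. Its $p^n$-th Hilbert symbol is therefore a primitive $p^n$-th root of unity.

*Step 4: return to the ray class field.* Put $\mathcal N=\mathfrak p^n\mathfrak d$. The point $z+y$ generates $E[\mathcal N]$. By (CM3), the pair $(E,z+y)$ is the base change of the fixed pair of §2.4 along an embedding $K\to k$.

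Let $\iota\in\mathcal O/\mathcal N$ be 1 modulo $\mathfrak p^n$ and 0 modulo $\mathfrak d$. Take
$$
L=\mathcal O^2,\qquad v=\begin{pmatrix}\iota\\1-\iota\end{pmatrix},\qquad u=\begin{pmatrix}1&b\\0&1\end{pmatrix}.
$$
Then $u\in\operatorname{Aut}(L,v)$, and $P\otimes v$ becomes $(z,y)$ over $k$. By Lemma 4.1(a) over $K$, the element ${}_{\mathfrak c}\Pi_p(u)$ is killed by $p^n$. Its image in $K_2(k)$ is $B(z,y,b)$, whose Hilbert symbol has order $p^n$. Hence ${}_{\mathfrak c}\Pi_p(u)$ has order exactly $p^n$. ∎
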